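# Non-planar boundaries of right-angled Coxeter groups: a short proof and a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that if a triangle-free graph is inseparable and non-planar, then every CAT(0) boundary of its right-angled Coxeter group is non-planar. This is the non-planarity theorem of Dani, Haulmark and Walsh with both of its hypotheses on the boundary removed. Their companion dichotomy for arbitrary triangle-free graphs is false as stated. We give a counterexample and prove a corrected version by the same method.

## 1. Results

Throughout, $\Gamma$ is a finite triangle-free simple graph, $W=W_\Gamma$ is its right-angled Coxeter group, and $X$ is any proper CAT(0) space on which $W$ acts geometrically. A space is *planar* if it embeds in $S^2$.

We identify vertex sets with the subgraphs they induce, and connected sets are non-empty. The set of neighbours of $u$ is $\mathrm{lk}(u)$, and $\mathrm{st}(u)=\mathrm{lk}(u)\cup\{u\}$. A vertex set is *small* if it has at most two vertices or is a path of length two. Subsets of small sets are small. The graph $\Gamma$ is *inseparable* if no small set, including the empty set, separates it.

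Let $\Pi$ denote any triangle-free graph obtained from a subdivision of $K_{3,3}$, with parts $\{a,b,c\}$ and $\{x,y,z\}$, by adding the edges $xy$ and $yz$. The *double* $\mathcal D_v\Gamma$ consists of two copies of $\Gamma-v$ glued along $\mathrm{lk}(v)$. It is triangle-free, and it is standard that its Coxeter group has index two in $W$.

### Previous results

Dani, Haulmark and Walsh [DHW] state two main theorems. All statements and numbers here refer to the arXiv version; I have not compared it with the journal version.

**(I)** [DHW, Theorem 1.2] If $\Gamma$ is non-planar, then either $\partial X$ is non-planar, or $W$ has a finite-index subgroup whose defining graph contains an induced copy of $\Pi$. (They call the subgroup "special"; it is produced by repeated doubling.)

**(II)** [DHW, Theorem 1.3] If $\Gamma$ is inseparable and non-planar, and $\partial X$ is locally connected and has no local cut points, then $\partial X$ is non-planar.

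Their results on Menger curve and Sierpiński carpet boundaries are corollaries of (II), which they deduce from (I). The argument uses a long case analysis of $K_{3,3}$ subdivisions under doubling, three separate constructions in the boundary, the Bestvina–Mess dimension formula, and Whyburn's characterization of the carpet.

For hyperbolic Coxeter groups, not necessarily right-angled, Danielski, Kapovich and Świątkowski [DKS] give another route, following Bourdon and Kleiner. It uses the Kapovich–Kleiner doubling theorem and Davis's classification of virtual Poincaré duality Coxeter groups. Danielski [Dan] gives a sufficient condition for non-planarity of the boundary of the Davis complex. I know of no other proof of (II) in its full generality.

### What is new

**Theorem A.** *If $\Gamma$ is inseparable and non-planar, then $\partial X$ is non-planar.*

This is (II) with no hypothesis on $\partial X$, and its whole proof is in Sections 2 and 3. We draw a graph in $\partial X$, using for the edge $uv$ only limits of group elements whose reduced words must begin with $u$ or $v$. Disjoint edges are then automatically drawn disjointly. There is no doubling, no exceptional graph, no dimension theory and no carpet. Besides basic facts on reduced words and CAT(0) spaces, the only input is this special case of the Hanani–Tutte theorem [Tu]:

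**(HT)** *A finite graph is planar if it can be drawn in $S^2$ so that edges without a common endpoint do not meet.*

The same drawing yields the dichotomy. A *chord* of a subgraph is an edge outside it that joins two of its vertices.

**Theorem B.** *If $\Gamma$ is non-planar, then either $\partial X$ is non-planar, or a graph obtained from $\Gamma$ by at most three doublings contains a copy of $\Pi$ all of whose chords are incident with $y$.*

Theorem B bounds the index by 8, but unlike (I) it allows chords at $y$. These cannot be avoided.

**Theorem C.** *There is a triangle-free non-planar graph $\Gamma_0$ such that every CAT(0) boundary of $W_{\Gamma_0}$ is planar and no subgroup of $W_{\Gamma_0}$ is isomorphic to any $W_\Pi$. In particular, (I) is false as stated.*

### Sources of ideas

Lemma 2 is close in spirit to the tracking results of Mihalik and Tschantz [MT2]. Lemma 3 adapts the standard method of pushing paths outwards to prove one-endedness (compare [MRT]). Limits of the sequences $(us)^n$ serve as vertices in [DHW] and [Dan]. Van Kampen-type obstructions were applied to groups in [BKK]. Section 4 uses the classical torso construction, and Section 5 uses visual splittings as in [MT1].

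## 2. Drawing a graph in the boundary

Let $\Delta$ be an induced subgraph of $\Gamma$, and let $K$ be a subgraph of $\Delta$, not necessarily induced. Say that $K$ is *good at* its vertex $u$ if some connected subset of $\Delta-\mathrm{st}(u)$ is adjacent to every $K$-neighbour of $u$. Say that $K$ is *good* if it is good at all of its vertices.

**Proposition 1.** *Suppose that $\Delta$ is connected and has no separating vertex or edge. If $\Delta$ has a good non-planar subgraph, then $\partial X$ is non-planar.*

We use Tits' solution of the word problem [Dav, §3.4]. A word is reduced unless it has two occurrences of a letter $r$ with all letters between them in $\mathrm{lk}(r)$. Any two reduced words for an element differ by commutations.

For $w\in W$, let $F(w)$ and $L(w)$ be the sets of possible first and last letters of a reduced word for $w$. Both are cliques, and $t\in L(w)$ exactly when $|wt|<|w|$. Let $M(w)$ be the set of vertices adjacent to every letter of $w$. For $t\notin L(w)$ we have

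$$F(wt)=\begin{cases}F(w)\sqcup\{t\}&\text{if } t\in M(w),\\ F(w)&\text{otherwise.}\end{cases}\tag{1}$$

We also have

$$|k|\le\sum_{s\in F(k)}|k^{-1}sk|\qquad\text{for all }k\in W.\tag{2}$$

To see this, take a reduced word $k=db$, where $d$ is the product of the letters of $F(k)$. The product of the elements $k^{-1}sk$ is $b^{-1}db$, so it suffices to show that this word is reduced. A cancelling pair of letters $r$ would have one member in $b^{-1}$ and one in $b$. The second would be adjacent to all earlier letters of $db$. Then $r$ would lie in $F(k)$ and be adjacent to every member of $F(k)$, which is absurd.

Fix $o\in X$. For $P\subset W$, let $\Lambda(P)$ be the set of accumulation points of $Po$ in $\partial X$.

**Lemma 2.** *If $F(g)\cap F(h)=\emptyset$ for all $g\in P$ and $h\in Q$, then $\Lambda(P)\cap\Lambda(Q)=\emptyset$.*

*Proof.* Choose $\rho$ so that every point of $X$ is within $\rho$ of $Wo$. We claim that there is a constant $c$ with the following property:

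> If $ko$ is within $\rho+1$ of a point $p\in[o,go]$, and $s\in F(k)\setminus F(g)$, then $|k^{-1}sk|\le c$.

As the action is geometric, there are paths in the Cayley graph from $1$ to $k$ and from $k$ to $g$ whose orbit points stay uniformly close to $[o,p]$ and $[p,go]$ respectively. Along each path, the truth of "$s\in F(\cdot)$" changes. By (1), each path therefore contains an element $w$ commuting with $s$, and for such an element $d(wo,swo)=d(o,so)$.

So the displacement function $q\mapsto d(q,sq)$ is uniformly bounded at some point of $[o,p]$ and at some point of $[p,go]$. This function is convex [BH, II.6.2], so it is uniformly bounded at $p$, and hence at $ko$. Its value there is $d(o,k^{-1}sko)$, and properness proves the claim.

Now suppose that $g_no\to\xi$ and $h_no\to\xi$, with $g_n\in P$, $h_n\in Q$ and $\xi\in\partial X$. Let $ko$ be within $\rho$ of the ray $[o,\xi)$. For large $n$, it is within $\rho+1$ of both $[o,g_no]$ and $[o,h_no]$. Each $s\in F(k)$ is missing from $F(g_n)$ or from $F(h_n)$, so the claim and (2) give $|k|\le 2c$. But there are infinitely many such $k$. ∎

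For a vertex set $R$ and a non-empty clique $\sigma\subset R$, put
$$P(R,\sigma)=\{w\in W_R: F(w)=\sigma\}.$$

**Lemma 3.** *Let $P=P(R,\sigma)$. If $U(w)=R-(L(w)\cup M(w))$ is connected for every $w\in P$, then $\Lambda(P)$ is a non-empty continuum.*

*Proof.* By (1), $U(w)$ is the set of letters $t$ for which $wt$ lies in $P$ and is longer than $w$. In particular $P$ is infinite. We show by induction that $P_n=\{w\in P:|w|\ge n\}$ is connected in the Cayley graph.

Each element of $P$ has a reduced word beginning with the letters of $\sigma$, and its prefixes of length at least $|\sigma|$ lie in $P$. So $P_{|\sigma|}=P$ is connected.

Now join two elements of $P_{n+1}$ by a path in $P_n$. Each visit to an element $w$ of length $n$ has the form $wt,w,wt'$ with $t,t'\in U(w)$. Choose a path $t=t_0,\dots,t_m=t'$ in $U(w)$, and replace the visit by
$$wt_0,\ wt_0t_1,\ wt_1,\ wt_1t_2,\ \dots,\ wt_m.$$
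This detour lies in $P_{n+1}$, because $t_{i+1}\in U(wt_i)$. So $P_{n+1}$ is connected.

Realize the edges of $P_n$ as geodesic segments between orbit points, and take the closure of their union in $X\cup\partial X$. This gives a decreasing sequence of continua. The segments have bounded length and the action is proper, so the intersection is $\Lambda(P)$. ∎

*Proof of Proposition 1.* Let $K$ be good and non-planar. Passing to a subgraph, assume that all its vertices have degree at least two.

**Edges.** For an edge $uv$ of $K$, put $P_{uv}=P(\Delta,\{u,v\})$. For $w\in P_{uv}$ we have $M(w)=\emptyset$, as there are no triangles. So $U(w)=\Delta-L(w)$ is connected, and $\Lambda(P_{uv})$ is a continuum.

**Vertices.** For a vertex $u$ of $K$, let $N$ be the set of its $K$-neighbours. No two of these are adjacent. Choose a minimal connected set $B\subset\Delta-\mathrm{st}(u)$ adjacent to every vertex of $N$. Put $R=\{u\}\cup N\cup B$ and $P_u=P(R,\{u\})$.

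Let $w\in P_u$. Since $u$ is a letter of $w$, we have $M(w)\cap R\subset N$. We check that $U(w)$ is connected.

- Suppose that $L(w)$ misses $B$. Then $B\subset U(w)$, and every vertex of $N$ is adjacent to $B$. If $u\in U(w)$, then $L(w)$ is a single vertex of $N$, so $M(w)\cap N=\emptyset$. Another vertex of $N$ then joins $u$ to $B$.
- Suppose that $L(w)$ meets $B$. Then $u\in U(w)$, and every vertex of $N$ is adjacent to $u$. Let $D$ be a component of $B-L(w)$. As $B-D$ is connected, minimality gives a vertex $v\in N$ whose neighbours in $B$ all lie in $D$. This $v$ is not adjacent to $L(w)\cap B$, so it lies in neither $L(w)$ nor $M(w)$. It joins $D$ to $u$.

So $\Lambda(P_u)$ is a continuum.

**The drawing.** For $v\in N$, choose a neighbour $s\in B$ of $v$. The elements $(us)^n\in P_u$ and $(us)^nv\in P_{uv}$ are at distance one, so $\Lambda(P_u)$ meets $\Lambda(P_{uv})$. Hence
$$E_{uv}=\Lambda(P_u\cup P_{uv}\cup P_v)$$
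is a continuum. By Lemma 2, $E_e\cap E_f=\emptyset$ whenever $e$ and $f$ are disjoint edges of $K$.

Suppose that $\partial X\subset S^2$. Choose connected open neighbourhoods $O_e\subset S^2$ of the sets $E_e$, with the same disjointness property. Place each vertex $u$ at a point of $\Lambda(P_u)$, and draw each edge $e$ inside $O_e$. By (HT), $K$ is planar, a contradiction. ∎

## 3. Proof of Theorem A

A *connector* of three vertices $p_0,p_1,p_2$ is a connected set that contains none of them and is adjacent to each.

**Lemma 4.** *In a triangle-free graph, a minimal connector $A$ is a tree. For every $u\in A$ and every component $D$ of $A-u$, some $p_i$ has all its $A$-neighbours in $D$.*

*Proof.* Suppose that $A$ contains a cycle. Join a neighbour of each $p_i$ to the cycle by a shortest path in $A$. The cycle has at least four vertices, so one of them lies on none of these paths. The paths and the rest of the cycle form a smaller connector, a contradiction. The second statement holds because $A-D$ is connected. ∎

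**Lemma 5.** *Let $p_0,p_1,p_2$ be pairwise non-adjacent vertices of $\Delta$ with disjoint connectors $A_0,A_1,A_2\subset\Delta$. If $A_0$ is adjacent to neither $A_1$ nor $A_2$, then $\Delta$ has a good non-planar subgraph.*

*Proof.* Take the connectors minimal. For each $i$ (mod 3) and each $j$, choose a shortest path from $p_i$ to $p_{i+1}$ with interior in $A_j$. Let $K$ consist of the three trees $A_j$ and the first edges of these nine paths. Contracting the trees gives $K_{3,3}$, so $K$ is non-planar.

Remove the first two vertices from each of the three paths starting at $p_i$. What remains is connected through $p_{i+1}$ and misses $\mathrm{st}(p_i)$. So $K$ is good at $p_i$.

Let $u\in A_j$. Some other connector is not adjacent to $A_j$. Let $B$ be the component of $\Delta-\mathrm{st}(u)$ containing it. Each $p_i$ has a neighbour in $B$, so it remains to consider a neighbour $v\in A_j$ of $u$.

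Let $D$ be the component of $A_j-u$ containing $v$. By Lemma 4, some $p_i$ is adjacent to $D$ but not to $u$, so $p_i\in B$. Since $A_j$ is a tree, a path from $p_i$ through $D$ to $v$ meets $\mathrm{st}(u)$ only at $v$. So $v$ is adjacent to $B$. ∎

*Proof of Theorem A.* By Proposition 1 with $\Delta=\Gamma$, it suffices to find a good non-planar subgraph. If $\Gamma$ itself is good, we are done. Suppose that it is not good at $u$.

A star is planar, so $\Gamma-\mathrm{st}(u)$ has a component $A_0$. The set $N$ of neighbours of $A_0$ is a proper subset of $\mathrm{lk}(u)$. Hence $\Gamma-(N\cup\{u\})$ has a component $A_1$ other than $A_0$.

The neighbours of $A_1$ lie in $N\cup\{u\}$ and separate $\Gamma$, so they do not form a small set. Thus three of them lie in $N$. These three are pairwise non-adjacent, and Lemma 5 applies with $A_2=\{u\}$. ∎

## 4. Proof of Theorem B

Assume that $\partial X$ is planar. Let $\Delta$ be a minimal non-planar induced subgraph of $\Gamma$. It is connected and has no separating vertex or edge, since gluing planar graphs along a vertex or an edge preserves planarity. By Proposition 1,

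$$\Delta\text{ has no good non-planar subgraph.}\tag{3}$$

Iterated doubles of $\Delta$ are induced subgraphs of iterated doubles of $\Gamma$, so we work in $\Delta$.

Call a path $xyz$ a *hinge* if $x,y,z$ have three disjoint, pairwise non-adjacent connectors. Steps 1–3 find a hinge in $\Delta$ or in a double of $\Delta$. In those steps we may assume that $\Delta$ itself has none.

**Step 1: reduction to an inseparable torso.** Call a vertex set $V$ *admissible* if every component $D$ of $\Delta-V$ has a small set of neighbours $N(D)$. The *torso* of $V$ is the graph induced on $V$, with *virtual* edges added to make each $N(D)$ a clique. Each $D$ contributes at most one virtual edge.

The whole vertex set is admissible. Choose a minimal admissible $V$ whose torso $T$ is non-planar. Smallness, links and stars will always refer to $\Delta$.

For a connected set $C$ of $T$, let $\widehat C$ be the union of $C$ and all components of $\Delta-V$ adjacent to $C$. Then $\widehat C$ is connected in $\Delta$, and its neighbours are exactly the $T$-neighbours of $C$. If $C$ and $C'$ are disjoint and non-adjacent in $T$, then $\widehat C$ and $\widehat{C'}$ are disjoint and non-adjacent in $\Delta$.

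*We claim that no small set separates $T$.* Otherwise, let $Y$ be a minimal one. Each component $C$ of $T-Y$ is then adjacent to every vertex of $Y$. The set $C\cup Y$ is admissible, and its torso is $T[C\cup Y]$ with $Y$ completed to a clique. By minimality of $V$, these torsos are planar.

If $|Y|\le2$, gluing them shows that $T$ is planar. The same holds if $|Y|=3$ and there are exactly two components, since the triangle $Y$ bounds a face in each torso. In the remaining case, three of the sets $\widehat C$ show that $Y$ is a hinge. Each case is a contradiction, which proves the claim.

**Step 2: some $y\in V$ satisfies $V\subset\mathrm{st}(y)$.** For each virtual edge $e$, choose a component $D_e$ contributing it, and a shortest path $\gamma_e$ through $D_e$ between its ends. Replacing each $e$ by $\gamma_e$ gives a subdivision $K\subset\Delta$ of $T$. By (3), $K$ is not good at some vertex $u$.

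Suppose that $u$ is interior to some $\gamma_e$. By Step 1, $C=T-N(D_e)$ is connected and is $T$-adjacent to both ends of $e$. Then the set $\widehat C\cup(\gamma_e-\mathrm{st}(u))$ shows that $K$ is good at $u$. This is a contradiction, so $u\in V$.

Suppose that $T-\mathrm{st}(u)$ has a component $C$. Let $N\subset\mathrm{lk}(u)$ be the set of $T$-neighbours of $C$ other than $u$. Put
$$A_0=C\cup\bigcup_e\bigl(\gamma_e-\mathrm{st}(u)\bigr),$$
where $e$ runs over the virtual edges with an end in $C$.

If $u$ is adjacent to the interior of such a path $\gamma_e$, then $u$ is an end of $e$. Indeed, otherwise $u$ would be the middle vertex of the path $N(D_e)$, and so would have a $\Delta$-neighbour in $C$. It follows that $A_0$ is connected. It is adjacent to every vertex of $N$, and to the second vertex of every $\gamma_e$ running from $u$ to $C$.

As $K$ is not good at $u$, some $T$-neighbour of $u$ lies outside $C\cup N$. So $T-(N\cup\{u\})$ has a component $C'\ne C$. By Step 1, $C'$ has three $T$-neighbours in $N$. Lemma 5, applied to $A_0$, $\widehat{C'}$ and $\{u\}$, now contradicts (3). Hence $V\subset\mathrm{st}(u)$, and we put $y=u$.

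**Step 3: a hinge in a double.** All edges of $T-y$ are virtual, since $\Delta$ has no triangles. By Step 1, $T-y$ has minimum degree at least three, and every such graph contains a subdivision of $K_4$ [Di].

Replace each edge $e$ of this subdivision by $\gamma_e$. Since $N(D_e)\subset e\cup\{y\}$, we obtain an induced subdivision of $K_4$ in $\Delta-y$. Its branch vertices $a,b,c,d$ are all adjacent to $y$.

In $\mathcal D_a\Delta$ it doubles to an induced subdivided prism, with triangles $bcd$ and $b'c'd'$. Every edge of the prism is subdivided, and all six branch vertices are adjacent to $y$. The interiors of the three routes
$$d\,c\,c',\qquad d\,d'\,c',\qquad d\,b\,b'\,c'$$
show that $d\,y\,c'$ is a hinge.

**Step 4: from a hinge to $\Pi$.** Let $xyz$ be a hinge, and take its three connectors minimal. Let $A$ be one of them. By Lemma 4, either $A$ is a single vertex, or each leaf of $A$ is the only $A$-neighbour of one of $x,y,z$. So at least one of $x,z$ has just one neighbour in $A$, and they have at most one common neighbour there.

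Let $\alpha$ be a shortest path in $A$ from $\mathrm{lk}(z)$ to $\mathrm{lk}(x)$. Double over $z$, using primes for the second copy. The three sets $A\cup\alpha'$ show that $xyx'$ is a hinge. In each of them, $x$ has the same neighbours as before, and $x'$ has exactly one neighbour.

Shrink the connectors to minimal ones and repeat the construction, this time doubling over $x$. After a last shrinking, we have a hinge with minimal connectors in which each of the two ends has exactly one neighbour.

Add to each connector its edges to the two ends, and one edge to $y$. By Lemma 4, the result is a tree whose leaves are exactly the three vertices of the hinge. These three trees and the hinge form a copy of $\Pi$. Its only possible chords are the unused edges from $y$ to the connectors. We have doubled at most three times. ∎

## 5. Proof of Theorem C

Let $G$ consist of two vertices $p,q$ joined by three internally disjoint paths of length three. Form $\Gamma_0$ by subdividing each edge of $G$ into three edges, and adding a vertex $v$ adjacent to the eight original vertices.

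This graph contains a subdivision of $K_{3,3}$ and has girth five. A right-angled Coxeter group with no induced square in its graph is hyperbolic [Dav, §12.6]. So every CAT(0) boundary of $W_{\Gamma_0}$ is homeomorphic to the Gromov boundary of the index-two subgroup defined by $\mathcal D_v\Gamma_0$.

That double is $G$ with every edge replaced by two parallel paths, so it is planar. A hyperbolic Coxeter group with planar nerve has planar boundary [Sw, Lemma 1.3]. This proves the first assertion, by the argument of [DHW, Example 1.1].

For the second, note that a vertex set in a triangle-free graph generates a virtually cyclic (possibly finite) group exactly when it is small. We need two facts about separation.

**(a)** *No small set of $\Pi$ separates two of $x,y,z,a$.*

The pairs $xy$ and $yz$ are edges, and $x,z$ are joined by four internally disjoint paths. For $t\in\{x,y,z\}$, there are three internally disjoint paths from $a$ to $t$, one of which is the branch $[a,t]$. A small separator would consist of an interior vertex of each. The vertex on $[a,t]$ is adjacent to neither of the others, so this set is not small.

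**(b)** *If no small set of $\Gamma_0$ separates two vertices of a set $J$, then $J$ is small.*

If $J$ contains a subdivision vertex $m$, then $J\subset\mathrm{st}(m)$, which is small. Otherwise $J-v$ consists of vertices of $G$. A vertex of degree two in $G$, with neighbours $g',g''$, is separated from the remaining vertices of $G$ by the path $g'vg''$. So $J-v$ is a clique of the triangle-free graph $G+pq$. Hence $|J-v|\le2$, and $J$ is small.

Now suppose that $W_\Pi\le W_{\Gamma_0}$, and put $H=\langle x,y,z,a\rangle$. This group is not virtually cyclic.

Consider any separation $\Gamma_0=\Gamma_1\cup\Gamma_2$ along a small set $Y$. It gives a splitting $W_{\Gamma_0}=W_{\Gamma_1}*_{W_Y}W_{\Gamma_2}$. In the Bass–Serre tree, each generator of $W_\Pi$ fixes a non-empty subtree, and the subtrees of adjacent generators meet.

Suppose that two of $x,y,z,a$ have disjoint fixed trees, and take an edge on the geodesic between these trees. The generators fixing this edge separate the two vertices in $\Pi$. They generate a virtually cyclic group, so they form a small set, contradicting (a). Hence the four fixed trees meet pairwise, and so have a common vertex. Thus $H$ is conjugate into $W_{\Gamma_1}$ or $W_{\Gamma_2}$.

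Every subgroup of a finitely generated Coxeter group lies in a unique smallest subgroup of the form $gW_Jg^{-1}$ [Qi]. Take this subgroup for $H$. Abelianizing shows that $J\subset\Gamma_1$ or $J\subset\Gamma_2$, for every separation as above. By (b), $J$ is small. So $H$ is virtually cyclic, a contradiction. ∎

**Remark.** The argument for (I) breaks in the last paragraph of the proof of [DHW, Lemma 3.5]. There a path in the second half of a double is asserted to create no new chords. However, its vertices can be adjacent to old vertices lying in the link of the doubled vertex. In $\Gamma_0$ this happens with the vertex $v$. Statement (II), on which the corollaries in [DHW] rest, holds by Theorem A.
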